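\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\FI}{\mathbf{FI}}
\newcommand{\FS}{\mathbf{FS}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sub}{Sub}

\begin{document}

\title{Murphy's law for representation stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

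\begin{abstract}
Farb asked whether representation stability in cohomology reflects a finite generation property of the spaces themselves. Gadish and Petersen showed that it does for complements of arrangements. We treat all finitely generated families of complex varieties: the $n$-th member consists of the $n$-tuples whose $d$-element subtuples satisfy a fixed system of equations and inequations. We prove:
\begin{itemize}
\item In each degree, the cohomology of such a family embeds in $(\Q^k)^{\otimes n}$ for some $k$ independent of $n$.
\item Every sequence of $S_n$-representations that obeys this constraint, and is computable in logarithmic space, is the $i$-th cohomology of such a family of smooth, simply connected varieties.
\end{itemize}
For example, there is a family whose $i$-th cohomology is nonzero exactly when $n$ is prime, and one for which stability of multiplicities is undecidable. A form of stability is restored for projective families defined by identities.
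\end{abstract}

\maketitle

\section{Introduction}
An \emph{algebraic relation} is a locally closed subvariety $R\subset X^d$, where $X$ is a quasi-projective complex variety, possibly singular or reducible. Write $[n]=\{1,\ldots,n\}$. The relation gives rise to:

\vspace{1ex}\noindent\textbf{Varieties:} For each $n\geq 1$, the variety
\[
U_n=\{x\in X^n \mid x\circ f\in R \text{ for every injection } f:[d]\to[n]\}.
\]

\noindent\textbf{Maps:} Permuting and forgetting coordinates make $U_\bullet$ a contravariant functor on the category $\FI$ of finite sets and injections.

\vspace{1ex}\noindent\textbf{Representations:} The rational cohomology groups $\Ho^i(U_n)$ with their $S_n$-actions, which together form an $\FI$-module.

\vspace{1ex}\noindent We call $U_\bullet$ a \emph{finitely generated family}.

\begin{example}\label{ex:conf}
If $R$ is the complement of the diagonal in $X^2$, then $U_n$ is the ordered configuration space of $X$.
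\end{example}
\begin{example}\label{ex:arr}
If $X$ is a vector space and $R$ is the complement of finitely many linear subspaces, then $U_\bullet$ is the complement of a finitely generated $\FI$-arrangement in the sense of Gadish \cite{Ga}.
\end{example}
\begin{example}\label{ex:closed}
Closed relations give commuting tuples in an algebraic group, matrices of bounded rank, and the symmetric wide-matrix varieties of \cite{DEF}.
\end{example}

For smooth connected $X$, Church \cite{Ch} proved that Example \ref{ex:conf} is \emph{representation stable} \cite{CF}. In the language of Church--Ellenberg--Farb \cite{CEF}, each $\Ho^i(U_\bullet)$ is a finitely generated $\FI$-module. Farb asked whether such results come from a finite generation property of the spaces. Gadish \cite{Ga}, who records the question, answered it for linear arrangements such as Example \ref{ex:arr}. Petersen \cite{Pe} proved representation stability whenever $X$ is smooth and connected and $R$ is open, with a Borel--Moore version for all irreducible $X$. Tosteson \cite{To} treated the ordinary cohomology of configuration spaces of many singular spaces.

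When $R$ involves equations, Betti numbers can grow exponentially, but the known results still point to regular behavior. Draisma--Eggermont--Farooq \cite{DEF} proved that the number of $S_n$-orbits of irreducible components of a wide-matrix variety is eventually quasi-polynomial in $n$. One may therefore hope for a single stability theorem covering all finitely generated families. This paper has three aims:
\begin{enumerate}
\item[\textbf{(I)}] To find a finiteness property shared by the cohomology of all such families.
\item[\textbf{(II)}] To show that, up to computability, it is the only constraint on the representations.
\item[\textbf{(III)}] To identify a stronger kind of finite generation which does force regularity in the presence of equations.
\end{enumerate}

\subsection{Statement of the results}
Let $V_\lambda$ be the irreducible $S_n$-representation indexed by a partition $\lambda$ of $n$. A sequence of representations $V_n=\bigoplus_{\lambda\vdash n}V_\lambda^{\oplus g(\lambda)}$, $n\geq 1$, is \emph{tame} if there is a $k$ such that every $\lambda$ that occurs has at most $k$ rows and $g(\lambda)\leq (n+1)^k$. Equivalently, there is a $k$ such that $V_n$ embeds in $(\Q^k)^{\otimes n}$ for all $n$.

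\begin{thmx}[\textbf{Tameness of finitely generated families}]\label{thm:A}
For every finitely generated family $U_\bullet$ and every $i\geq 0$, the sequence $\Ho^i(U_n)$ is tame.
\end{thmx}

Thus $b_i(U_n)$ grows at most exponentially, $b_i(U_n/S_n)$ grows at most polynomially, and the sign representation is absent for large $n$. The real analogue is false, since $\Ho^0$ of the configuration space of a line is the regular representation. Basu--Riener \cite{BR1,BR2} proved bounds of the same kind for subsets of $\mathbb{R}^n$ defined by symmetric polynomials of bounded degree.

Our main result is a converse. Call a tame sequence \emph{logspace computable} if $g(\lambda)$ can be computed from the row lengths of $\lambda$ using $O(\log n)$ bits of memory.

\begin{thmx}[\textbf{Murphy's law}]\label{thm:B}
Let $V_n$ be a tame, logspace computable sequence. There are an integer $i$ and a finitely generated family, given by a binary relation defined over $\Q$, such that
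\[
\Ho^i(U_n)\cong V_n \qquad\text{as $S_n$-representations, for all } n\geq 1.
\]
The family can be chosen to have either one of the following properties.
\begin{enumerate}
\item Every $U_n$ is smooth, connected and simply connected, and all forgetful maps are smooth.
\item Every $U_n$ is a finite union of affine linear subspaces of a vector space, and $i=3$.
\end{enumerate}
\end{thmx}

The families in (1) are close to Petersen's. They are obtained from the fiber powers of a smooth morphism $X\to B$, whose general fiber is an affine space, by forbidding one closed subset of $X\times_BX$.

\begin{remark}[\textbf{On the hypothesis}]
Some hypothesis beyond tameness is needed. Up to $\operatorname{Aut}(\C)$ there are only countably many families, and conjugate families have the same multiplicities. We do not claim that logarithmic space is the exact boundary. The name of the theorem is borrowed from Vakil \cite{Va}. Anick \cite{An} earlier encoded undecidable problems in Hilbert series and in the topology of finite complexes.
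\end{remark}

The construction depends on the relation being imposed only on \emph{distinct} indices. An \emph{identity} is a closed relation imposed on all $d$-tuples of indices, with repetitions allowed. Coordinates can then be duplicated, so homology is a contravariant functor on the category $\FS$ of nonempty finite sets and surjections.

\begin{thmx}[\textbf{Stability for identities}]\label{thm:C}
Let $X$ be projective, let $R\subset X^d$ be closed, and put
$U_n=\{x\in X^n\mid x\circ f\in R\text{ for every map }f:[d]\to[n]\}$.
Then each $\Ho_i(U_\bullet)$ is a finitely generated $\FS^{op}$-module. In particular, there are polynomials $p_1,\ldots,p_k$ with $b_i(U_n)=\sum_j p_j(n)\,j^n$ for large $n$.
\end{thmx}

Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in \S\ref{sec:A}, \S\ref{sec:B} and \S\ref{sec:C}. In \S\ref{sec:app} we deduce two applications.

\smallskip\noindent\textbf{Application I (Betti numbers).} For finitely generated $\FI$-arrangements the Betti numbers are polynomials in $n$ \cite{Ga}. In general, even bounded Betti numbers need not be eventually periodic.

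\begin{cor}[\textbf{Prescribed Betti numbers}]\label{cor:betti}
Let $b(n)\geq 0$ be an integer sequence of at most polynomial growth, computable in space $O(\log n)$. There are an integer $i$ and a finitely generated family of smooth connected varieties with $b_i(U_n)=b_i(U_n/S_n)=b(n)$ for all $n\geq1$. For instance, $b$ can be the indicator function of the primes, or the number of primes up to $n$.
\end{cor}

\noindent\textbf{Application II (Twisted cohomological stability).} The multiplicity of $V_\lambda$ in $\Ho^i(U_n)$ is the $i$-th Betti number of $U_n/S_n$ with coefficients in the constructible sheaf attached to $V_\lambda$. For arrangements these multiplicities stabilize in a linear range \cite{Ga}. Let $m_e(n)$ denote the multiplicity of $V_{(n-e,e)}$.

\begin{cor}[\textbf{Undecidability}]\label{cor:undec}
Each of the following holds for some $i$ and some fixed finitely generated family of smooth connected varieties.
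\begin{enumerate}
\item No algorithm decides, given $e$, whether $m_e(n)$ is eventually constant.
\item Every $m_e(n)$ is eventually constant, but no computable function of $e$ bounds the onset of stability.
\end{enumerate}
\end{cor}

\section{Preliminaries}
Varieties are quasi-projective over $\C$. Cohomology is taken in the classical topology, with rational coefficients unless stated otherwise.

\begin{lem}[\textbf{Tame sequences}]\label{lem:tame}
The two definitions of tameness agree. Tameness is preserved by subquotients, by finite sums, by changing finitely many terms, and by passing from $V_n$ to $\Ind_{S_{n-m}}^{S_n}V_{n-m}$ for fixed $m$.
\end{lem}
\begin{proof}
By Schur--Weyl duality, $(\Q^k)^{\otimes n}$ contains exactly the $V_\lambda$ with at most $k$ rows, with polynomially bounded multiplicities. Tensoring it with $k$ copies of $(\Q^2)^{\otimes n}$ gives a tensor power containing $(n+1)^k$ copies of it. This proves the equivalence. Finally, $\Ind_{S_{n-m}}^{S_n}(\Q^k)^{\otimes (n-m)}$ embeds in $(\Q^{k+m})^{\otimes n}$, and the other assertions are clear.
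\end{proof}

In particular, consider a sum $\bigoplus_{|J|=m}V_{n,J}$ over subsets $J\subset[n]$, with summands permuted accordingly by $S_n$. It is tame once $V_{n,J}$ is tame as a sequence of $S_{n-m}$-representations. We use this without comment.

\begin{definition}[\textbf{Relative arrangements}]
Let $Y\to B$ be a morphism, with fiber powers $Y^n_B$ and $Y^0_B=B$. A \emph{relative arrangement} is a list of closed subsets $W_s\subset Y^s_B$ for $0\leq s\leq d$. Its \emph{complement} is
\[
M_n=\{y\in Y^n_B\mid y\circ f\notin W_s\text{ for all $s$ and all injections }f:[s]\to[n]\}.
\]
We define $M_I$ in the same way for any finite set $I$. The morphism $Y\to B$ is \emph{good} if $B$ is smooth and the morphism is flat and a local complete intersection, with reduced fibers.
\end{definition}

We quote the following results.

\begin{fact}[\textbf{Monomial ideals} {\cite[Theorem 2.1]{GPW}}]\label{fact:lcm}
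Let $\mathfrak a$ be a proper squarefree monomial ideal in a polynomial ring $S$ over $\Q$, and identify squarefree monomials with sets. For $J\neq\varnothing$, the multidegree $J$ part of $\operatorname{Tor}_t(S/\mathfrak a,\Q)$ vanishes unless $J$ is a union of minimal generators. In that case it is $\widetilde\Ho_{t-2}$ of the open interval $(\varnothing,J)$ in the lattice of such unions.
\end{fact}

\begin{fact}[\textbf{Depth} {\cite[Theorem 5.1.20]{Di}}]\label{fact:depth}
On a local complete intersection $T$, the complex $\Q[\dim T]$ is perverse. Hence $\iota^!\Q$ lies in degrees $\geq c$ if $\iota:\Sigma\to T$ is locally closed and everywhere of codimension $\geq c$.
\end{fact}

\begin{fact}[\textbf{Alterations} {\cite[Theorem 5.9]{dJ}}]\label{fact:dJ}
Let $Y\to B$ be a dominant morphism of irreducible projective varieties with geometrically irreducible generic fiber. There are alterations $Y'\to Y$ and $B'\to B$ and a compatible morphism $Y'\to B'$ which is a composite of projective families of nodal curves.
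\end{fact}

\begin{fact}[\textbf{Noetherianity} \cite{Sn}, {\cite[\S\S7.1, 8.1]{SS}}]\label{fact:noeth}
Let $\FI_m$ be the category of finite sets and injections equipped with an $m$-coloring of the complement of the image. Over $\Q$, submodules of finitely generated $\FI_m$-modules and $\FS^{op}$-modules are finitely generated. The dimensions of a finitely generated $\FS^{op}$-module are eventually of the form $\sum_jp_j(n)j^n$.
\end{fact}

\begin{fact}[\textbf{Counter machines} \cite{FMR}]\label{fact:counter}
Suppose a property of tuples of integers in $\{0,\ldots,n\}$, of fixed length, is decidable in space $O(\log n)$. Then it is decided by a deterministic machine with finitely many states and finitely many counters valued in $\{0,\ldots,n\}$. The machine can add or subtract $1$ and test whether a counter equals $0$ or $n$.
\end{fact}

The usual simulation uses counters bounded by a power of $n+1$. Writing these in base $n+1$ gives the form stated here.

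\section{Steps towards tameness}\label{sec:A}
We prove Theorem \ref{thm:A} for relative arrangements, first over smooth morphisms and then over good ones. The general case follows by descent.

\subsection{Step 1 - Smooth morphisms}
This step is a relative form of Petersen's theorem \cite{Pe} that allows disconnected fibers. Like his proof, it uses an inclusion--exclusion resolution. A sheaf and its pullbacks are denoted by the same letter.

\begin{prop}\label{prop:smooth}
Let $M_\bullet$ be the complement of a relative arrangement over a smooth morphism $Y\to B$, and let $\cF$ be a bounded constructible complex on $B$. Then $\Ho^j(M_n;\cF)$ is tame for each $j\in\Z$.
\end{prop}
\begin{proof}
Let $e$ be the relative dimension of $Y^n_B\to B$. It is a locally constant function, and degrees involving $e$ are read on each connected component. By Verdier duality it suffices to prove that $\Ho_c^{2e-j}(M_n;\cF)$ is tame for all $j$ and $\cF$.

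We may assume that $\cF$ is a sheaf, stratify $B$, and pass to finite \'etale covers of the strata. We can therefore assume that $Y=Y_1\sqcup\cdots\sqcup Y_m$, where every fiber of $Y_a\to B$ is irreducible of dimension $e_a$. Points of $Y_a$ are said to have \emph{color} $a$.

We induct on $m$, the case $m=0$ being trivial. The locus where the color $a$ occurs exactly at a set $J$ of indices is the complement of a relative arrangement with $m-1$ colors, over the base $(Y_a)^J_B$. So by induction we may ignore the locus where some color occurs fewer than $d$ times.

\smallskip\noindent\emph{Saturation.}
Call $y\in Y^I_B$ \emph{alive} if, for every finite colored set $I'$, it extends to a point of $M_{I\sqcup I'}$ with the given colors. Otherwise call it \emph{dead}. Restrictions of alive points are alive. The extensions of $y$ with given colors form an irreducible variety. Hence $y$ is alive if and only if each of the conditions defining $M_{I\sqcup I'}$ is, on its own, satisfied by some extension. Each condition involves at most $d$ indices, and smooth maps are open. This gives:
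\begin{enumerate}
\item[(a)] Being alive is an open condition, and a dead point has a dead restriction to at most $d$ indices.
\item[(b)] If $y$ is alive, so is $(y,y')$ for a general point $y'$ of any color in the same fiber.
\item[(c)] If every color occurs at least $d$ times in $y$, then $y$ is alive if and only if $y\in M_I$. Indeed, coordinates of $y$ that a condition does not use can serve as its new points.
\end{enumerate}
By (c), the cohomology we need is a direct summand of that of the alive locus $M'_n\subset Y^n_B$. Discard the dead points of $B$.

\smallskip\noindent\emph{Resolution.}
For nonempty $I\subset[n]$, let $D_I\subset Y^n_B$ be the closed set on which $y|_I$ is dead. The extension by zero of $\Q_{M'_n}$ is resolved by the Mayer--Vietoris complex. Its term of degree $t$ is the sum of the sheaves $\Q_{D_{I_1}\cap\cdots\cap D_{I_t}}$ over $t$-element sets $\{I_1,\ldots,I_t\}$. Filter this complex by the size of $J=I_1\cup\cdots\cup I_t$. The associated graded complex is $\bigoplus_JK_J$, where $K_J$ is pulled back from $Y^J_B$.

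We claim that the $t$-th cohomology sheaf of $K_J$ is supported in fiberwise codimension at least $\max(t,|J|/d)$. Assume $J\neq\varnothing$. At a point $y$, let $\mathfrak a$ be the monomial ideal generated by the dead subsets. The stalk of $K_J$ is dual to the multidegree $J$ part of the Taylor complex computing $\operatorname{Tor}(S/\mathfrak a,\Q)$. If it has cohomology in degree $t$, then by Fact \ref{fact:lcm} the lattice contains a chain of length at least $t$ from $\varnothing$ to $J$. Refining the chain gives minimal dead sets $I_1,\ldots,I_\ell$ with union $J$, each containing an index $j_s$ not in the earlier ones. Here $\ell\geq t$, and $\ell\geq|J|/d$ by (a).

Fix such a list. Choose the coordinates of $y$ one at a time, running through $I_1,I_2,\ldots$ and taking $j_s$ last among the new indices of $I_s$. The restriction to $I_s\setminus\{j_s\}$ is alive, so (b) confines $y_{j_s}$ to a proper closed subset of its fiber. The codimension is thus at least $\ell$, which proves the claim.

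Since $t-2\max(t,|J|/d)\leq-|J|/d$, the groups $\Ho^*_c(Y^n_B;\cF\otimes K_J)$ vanish above degree $2\dim B+2e-|J|/d$. So only sets with $|J|\leq d(j+2\dim B)$ contribute in degree $2e-j$.

\smallskip\noindent\emph{The remaining terms.}
Fix $J$ and the colors on $J$. Let $\mathcal G=\bigoplus_aR\pi_{a!}\Q[2e_a]$, where $\pi_a:Y_a\to B$. It lies in degrees $\leq0$. By the K\"unneth formula, the contribution of $J$ is
\[
\Ho_c^{q}\big(Y^J_B;\ \cF\otimes K_J\otimes\mathcal G^{\otimes(n-|J|)}\big)
\]
for a $q$ independent of $n$. Cut $Y^J_B$ into finitely many cells on which the cohomology sheaves of $\cF$, $K_J$ and $\mathcal G$ are constant. The group above is then a subquotient of a bounded number of graded pieces $(G^{\otimes(n-|J|)})^{-u}$. Here $u$ is bounded, and $G$ is one of finitely many finite-dimensional graded spaces in degrees $\leq 0$. In such a piece all but at most $u$ tensor factors lie in $G^0$. It is therefore tame by Lemma \ref{lem:tame}.
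\end{proof}

\subsection{Step 2 - Good morphisms}
\begin{prop}\label{prop:good}
If $M_\bullet$ is the complement of a relative arrangement over a good morphism, then $\Ho^i(M_n)$ is tame for each $i$.
\end{prop}
\begin{proof}
Let $Y^{sm}$ be the smooth locus of the morphism and $Y^{sing}$ its complement. Let $\iota_J:\Sigma_J\to M_n$ be the locus where $y_j\in Y^{sing}$ exactly for $j\in J$. Filtering by $|J|$ shows that $\Ho^i(M_n)$ is a subquotient of $\bigoplus_J\Ho^i(\Sigma_J;\iota_J^!\Q)$.

The variety $M_n$ is a local complete intersection. Since the morphism is flat with reduced fibers, $\Sigma_J$ has codimension at least $|J|$. By Fact \ref{fact:depth}, only sets with $|J|\leq i$ contribute.

Near $\Sigma_J$ the projection $M_n\to Y^J_B$ is smooth, and $\Sigma_J$ is the preimage of $B_J=(Y^{sing})^J_B$. So $\iota_J^!\Q$ is the pullback of a complex on $B_J$ that does not depend on $n$. Moreover, $\Sigma_J$ is the complement of a relative arrangement over the smooth morphism $Y^{sm}\times_BB_J\to B_J$. Now apply Proposition \ref{prop:smooth}.
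\end{proof}

\subsection{Step 3 - Covering a family}
Draisma--Eggermont--Farooq \cite{DEF} study wide-matrix varieties through families of products. We use a proper version of this idea.

\begin{lem}\label{lem:fibers}
Let $Y_0\to B_0$ be a morphism of projective varieties. There is a good morphism $Y'\to B$ of projective varieties, mapping compatibly to $Y_0\to B_0$, such that each $b_0\in B_0$ has a preimage $b\in B$ for which $Y'_b\to(Y_0)_{b_0}$ is onto.
\end{lem}
\begin{proof}
By Noetherian induction, it suffices to treat a dense open subset of an irreducible $B_0$. After altering $B_0$, the components of $Y_0$ that dominate it have geometrically irreducible generic fibers. Apply Fact \ref{fact:dJ} to each. Pull the results back to a common smooth projective alteration $B$ and take their disjoint union. This is a good morphism. The map of fibers is onto at the generic point, and hence over a dense open set.
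\end{proof}

\begin{lem}[\textbf{Good covers}]\label{lem:cover}
Let $U_\bullet$ be a finitely generated family in a projective variety $X$. There are a good morphism $Y\to B$, a relative arrangement with complement $M_\bullet$, and a map $Y\to X$ inducing proper surjections $M_n\to U_n$ for all $n\geq d$.
\end{lem}
\begin{proof}
Write $R=Z\setminus W$ with $Z$ and $W$ closed, and let $Z_\bullet$ be the family defined by $Z$. After a Veronese embedding $X\subset\Proj(E)$, the set $Z$ is cut out in $X^d$ by multilinear forms on $E^d$.

Let $B_0$ parametrize tuples $(L;a_1,\ldots,a_s)$, where $L\subset E$ is a subspace, $a_t\in X$ and $s\leq d\dim E$. We require that the forms vanish whenever each argument is a vector of $L$ or one of the $a_t$, with no index $t$ used twice. This is a projective variety. Apply Lemma \ref{lem:fibers} to the family with fibers $X\cap\Proj(L)$ to get $Y'\to B$.

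Let $Y$ be the disjoint union of $Y'$ and $s$ copies of the base, where $s$ is the locally constant function above. Map the $t$-th copy to $X$ by $a_t$. Let $\overline M_n\subset Y^n_B$ be the locus where each of these copies contains at most one coordinate. It is open and closed, so it is projective, and it maps to $Z_n$.

This map is onto. Given $x\in Z_n$, start with $S=\varnothing$ and let $L$ be the span of the $x_j$ with $j\notin S$. If discarding at most $d$ more indices lowers $\dim L$, add them to $S$ and repeat. The process stops with $|S|\leq d\dim E$. At that stage $L$ is spanned by the $x_j$, $j\notin S$, even after any $d$ of them are discarded. The forms vanish on tuples of $x_j$ with distinct indices. By multilinearity we can replace the arguments, one at a time, by arbitrary vectors of $L$. Hence $(L;(x_j)_{j\in S})\in B_0$, and $x$ lifts to $\overline M_n$.

Finally, let $M_n\subset\overline M_n$ be the preimage of $U_n$. It is obtained by also forbidding the preimage of $W$.
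\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We induct on $i$, for all families at once, and ignore small $n$. Replacing $X$ by a projective closure does not change $U_n$ for $n\geq d$. Take $M_n\to U_n$ from Lemma \ref{lem:cover}, and let $M_n^{[p]}$ be its $(p+1)$-fold fiber power. Cohomological descent \cite[\S5.3]{De} gives an equivariant spectral sequence
\[
E_1^{p,q}=\Ho^q(M^{[p]}_n)\ \Longrightarrow\ \Ho^{p+q}(U_n).
\]
The term $E_1^{0,i}$ is tame by Proposition \ref{prop:good}. For large $n$, each $M^{[p]}_\bullet$ is a finitely generated family in $Y\times_X\cdots\times_XY$. The other terms of total degree $i$ have $q<i$, so they are tame by induction.
\end{proof}

\section{Steps towards Murphy's law}\label{sec:B}
We first present $V_n$ as the kernel of an operator that runs a counter machine. We then convert this kernel into the homology of a complex of words, then of a poset, and finally of a variety.

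\subsection{Step 1 - Rational operators}
Let $E$ be a finite-dimensional $\Q$-vector space. An \emph{$E$-module} $N$ assigns a vector space $N(T)$ to each finite set $T$, functorially in bijections. It comes with natural commuting maps $e_j:N(T)\to N(T\sqcup\{j\})$ that are linear in $e\in E$. After choosing a basis of $E$, this is the same as an $\FI_{\dim E}$-module. All our modules are finitely generated.

\begin{definition}[\textbf{Elementary and rational operators}]
Let $N$ be an $E$-module, $N'$ an $E'$-module and $u:E\to E'$ a linear map. A \emph{$u$-map} is a family of linear maps $\psi:N(T)\to N'(T)$, natural in bijections, with $\psi e_j=u(e)_j\psi$. An \emph{elementary operator} is a finite sum of $u$-maps, where $u$ may vary from term to term. A \emph{rational operator} is a composite $\gamma\alpha^{-1}\beta$, where $\alpha,\beta,\gamma$ are elementary and $\alpha$ is bijective for every $T$.
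\end{definition}

The sum $N\oplus N'$ is an $(E\oplus E')$-module, with $E$ acting by zero on $N'$ and $E'$ by zero on $N$. Its inclusions and projections are elementary. So composites and matrices of elementary operators are elementary. The next lemma is the standard linearization device from noncommutative localization \cite{Co}.

\begin{lem}\label{lem:rational}
Sums, composites and matrices of rational operators are rational, as is the inverse of a bijective one. The kernel of a rational operator is naturally isomorphic to the kernel of an elementary one.
\end{lem}
\begin{proof}
For sums use a block diagonal $\alpha$. For composites use
\[
\gamma'\alpha'^{-1}\beta'\gamma\alpha^{-1}\beta=
\begin{pmatrix}0&\gamma'\end{pmatrix}
\begin{pmatrix}\alpha&0\\-\beta'\gamma&\alpha'\end{pmatrix}^{-1}
\begin{pmatrix}\beta\\0\end{pmatrix}.
\]
Matrices are sums of composites. The elementary operator $\Theta(x,y)=(\beta x-\alpha y,\gamma y)$ has kernel isomorphic to that of $\gamma\alpha^{-1}\beta$. If the latter operator is bijective then so is $\Theta$, and the required inverse is an entry of $\Theta^{-1}$.
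\end{proof}

\subsection{Step 2 - Running a machine}
\begin{prop}\label{prop:machine}
For every tame, logspace computable sequence $V_n$ there is an elementary operator $D$ with $(\ker D)([n])\cong V_n$ for all $n\geq1$.
\end{prop}
\begin{proof}
Choose $k$ so that $g$ is supported on partitions with at most $k$ rows and $g(\lambda)\leq(n+1)^k$. For $|T|=n$, let $C_r(T)$ have as basis the pairs $(w,c)$ with $w:T\to[k]$ and $c\in\{0,\ldots,n\}^r$. We call the $c_t$ \emph{counters}. Let $E_r$ have basis $[k]\times\{0,1\}^r$, acting by
\[
(a,\varepsilon)_j(w,c)=(w\cup\{j\mapsto a\},\ c+\varepsilon).
\]
Then $C_r$ is an $E_r$-module generated by $C_r(\varnothing)$.

\smallskip\noindent\emph{Counters.}
Permuting counters and deleting a counter are $u$-maps. So is appending a new counter with value $0$, $n$ or $|w^{-1}(a)|$. Let $C^+$ and $C^-$ be the submodules of $C_r$ given by $c_r\geq1$ and by $c_r\leq n-1$. Lowering $c_r$ is an isomorphism of modules $C^+\to C^-$. Appending a counter with value $0$, respectively $n$, gives elementary bijections
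\[
C_{r-1}\oplus C^+\to C_r,\qquad C_{r-1}\oplus C^-\to C_r.
\]
Inverting these shows that the projections onto $c_r=0$ and onto $c_r=n$ are rational. So are the operators that raise or lower a counter, taken to be zero when the result is out of range.

\smallskip\noindent\emph{Raising operators.}
Let $\theta_{a}$ change one occurrence of the letter $a+1$ in $w$ to $a$, summed over all occurrences. Define $u:E_r\to E_{r+1}$ by
\[
(a+1,\varepsilon)\mapsto(a+1,\varepsilon,0)+(a,\varepsilon,1),\qquad (b,\varepsilon)\mapsto(b,\varepsilon,0)\quad(b\neq a+1).
\]
There is a $u$-map $(w,c)\mapsto\sum_I(w_I,c,|I|)$. Here $I$ runs over the subsets of $w^{-1}(a+1)$, and $w_I$ is $w$ with the letters in $I$ changed to $a$. Extracting the terms whose last counter is $1$ shows that $\theta_a$ is rational.

\smallskip\noindent\emph{The machine.}
By Fact \ref{fact:counter} there is a counter machine that halts on every input $(\lambda,c)$ with $\lambda,c\in\{0,\ldots,n\}^k$ and $\sum\lambda_a=n$, leaves the input unchanged, and \emph{rejects} exactly when
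\begin{equation}\label{eq:reject}
\lambda\text{ is a partition}\quad\text{and}\quad\sum_{t=1}^kc_t(n+1)^{t-1}<g(\lambda).
\end{equation}
Suppose it has $r$ counters. One step of the machine is a rational operator $\tau$ on a sum of copies of $C_r$, one copy for each state. It preserves $w$, and we let it vanish on the halting states. Since $\tau$ is an integer matrix, $\det(1-2\tau)$ is odd. So $(1-2\tau)^{-1}$ exists and is rational. On a basis vector whose run halts, it is given by the finite sum $\sum_t2^t\tau^t$.

Define $\Phi:C_k\to C_k$ as follows. Given $(w,c)$, append the counters $\lambda_a=|w^{-1}(a)|$ and zero working counters, and enter the initial state. Apply $(1-2\tau)^{-1}$, project to the accepting state, and delete the appended counters. This operator is rational. It multiplies $(w,c)$ by a power of $2$ if $(\lambda,c)$ is accepted, and by $0$ otherwise.

Thus $\ker\Phi$ is a sum of weight spaces of $(\Q^k)^{\otimes n}$, one of weight $\lambda$ for each pair $(\lambda,c)$ satisfying \eqref{eq:reject}. For a partition $\lambda$ there are $g(\lambda)$ such pairs. By Schur--Weyl duality, the vectors of weight $\lambda$ killed by all the $\theta_a$ form a copy of $V_\lambda$. So the rational operator $(\Phi,\theta_1,\ldots,\theta_{k-1})$ has kernel $V_n$. Now apply Lemma \ref{lem:rational}.
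\end{proof}

\subsection{Step 3 - Complexes of words}
Points can be forgotten in a family of varieties, and $E$-modules have no matching operation. This step supplies one without changing the kernel.

\begin{definition}[\textbf{Alphabets}]
An \emph{alphabet} is a finite set $A=\Sigma\sqcup I$, made of a nonempty set $\Sigma$ of \emph{ordinary} letters and a set $I$ of \emph{single-use} letters. A \emph{word} on a finite set $J$ is a map $J\to A$ taking each single-use value at most once. Write $W_A(J)$ for the set of words. A \emph{substitution} $A\to A'$ is a map that sends ordinary letters to ordinary letters and takes each single-use value at most once.
\end{definition}

Alphabets and substitutions form a category with finite morphism sets $\Sub(A,A')$. For each $J$, the assignment $A\mapsto W_A(J)$ is a functor on it. A \emph{word complex} is a complex $F_2\to F_1\to F_0$ in which each $F_t$ is a finite formal sum of alphabets, and the differentials are matrices of integer combinations of substitutions. Any functor $H$ from alphabets to sets turns it into a complex of abelian groups $F_\bullet(H)$, by $A\mapsto\Z[H(A)]$.

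\begin{prop}\label{prop:words}
For every elementary operator $D:N\to N'$ there is a word complex whose rational homology at $F_1$, for the functor $A\mapsto W_A([n])$, is $S_n$-equivariantly isomorphic to $(\ker D)([n])$ for all $n$.
\end{prop}
\begin{proof}
For a nonempty finite set $\Sigma$, consider the category of finite sets in which the morphisms $I\to J$ are the words in $W_{\Sigma\sqcup I}(J)$, composed by substitution. Such a morphism deletes some elements of $I$, renames the others, and inserts new elements labeled by $\Sigma$. Call a functor from this category to $\Q$-vector spaces a \emph{$\Sigma$-system}.

The representable systems are the $\Q[W_{\Sigma\sqcup I}]$, and they are finitely generated over the subcategory $\FI_{|\Sigma|}$. By Fact \ref{fact:noeth}, every finitely generated system has a resolution by finite sums of representable ones.

A map of sets $\phi:\Sigma\to\Sigma'$ turns $\Sigma'$-systems into $\Sigma$-systems, by an exact functor $\phi^*$. Call a morphism $M\to\phi^*M'$ a \emph{$\phi$-map}. Since representable systems are projective, any $\phi$-map lifts to a chain map between given resolutions. By Yoneda's lemma, the entries of the lift and of the differentials are rational combinations of substitutions.

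Now let $N$ be an $E$-module, let $\Sigma\subset E$ be a finite set containing $0$ and a basis, and let $\Lambda$ be a nonempty finite set. Put
\[
N^\Lambda(J)=\bigoplus_{T\subset J}N(T)\otimes\Q[\Lambda^{J\setminus T}].
\]
Deleting $j$ acts by zero if $j\in T$, and otherwise forgets the label of $j$. Inserting $j$ with letter $(e,t)\in\Sigma\times\Lambda$ acts as a sum of two terms. The first puts $j$ outside $T$ with label $t$. The second puts $j$ in $T$ and applies $e_j$. Operations at different positions commute, and an insertion followed by deletion of the same element is the identity. So $N^\Lambda$ is a $(\Sigma\times\Lambda)$-system. It is finitely generated, since $(0,t)$ acts by the first term alone and $(e,t)-(0,t)$ by the second.

Write $D=\sum D_u$ as a sum of $u$-maps. Choose the set $\Sigma'\subset E'$ for $N'$ so that it contains every $u(\Sigma)$. Then each $D_u$ induces a $\phi$-map $N^{\{0\}}\to N'^{\{0\}}$ with $\phi=u|_\Sigma$. For $t=0,1$, labeling all of $J\setminus T$ by $t$ is a $\phi$-map $\iota_t:N^{\{0\}}\to N^{\{0,1\}}$, with $\phi(e,0)=(e,t)$. Consider
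\begin{equation}\label{eq:two}
(D,\ \iota_0-\iota_1):\ N^{\{0\}}\longrightarrow N'^{\{0\}}\oplus N^{\{0,1\}}.
\end{equation}
The map $\iota_0-\iota_1$ kills the summand $T=J$ and is injective on the sum of the others. So the kernel of \eqref{eq:two} at $J$ is $(\ker D)(J)$.

Resolve the three systems, lift each term of \eqref{eq:two}, and add the lifts. The first homology of the mapping cone is the kernel of \eqref{eq:two}. Keep degrees $0,1,2$ and clear denominators. The composite of the two differentials is a matrix of combinations of substitutions that acts by zero on all words. Evaluating on the identity word in $W_A(A)$ shows that each combination is zero. So we have a word complex.
\end{proof}

\subsection{Step 4 - Posets}
A \emph{labeled poset} is a finite poset $P$ with a functor $p\mapsto A_p$ to alphabets. Let $H$ be a functor from alphabets to finite sets that takes the one-letter alphabet to a point. Both $A\mapsto W_A([n])$ and $\Sub(A,-)$ are of this kind. Define the poset
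\[
P(H)=\{(p,h)\mid h\in H(A_p)\},
\]
where $(p,h)\leq(p',h')$ if $p\leq p'$ and $h$ maps to $h'$. We identify a poset with its order complex, and write $P_n$ for the poset obtained from $A\mapsto W_A([n])$.

\begin{prop}\label{prop:poset}
For every word complex $F_\bullet$ there is a labeled poset $P$ with $\Ho_3(P(H);\Z)\cong\Ho_1(F_\bullet(H))$, naturally in $H$.
\end{prop}
\begin{proof}
We first explain how to attach cells. Let $P$ be a labeled poset and $A$ an alphabet, and take a homotopy class of maps $S^j\to P(\Sub(A,-))$. By simplicial approximation it is represented by an order-preserving map $q\mapsto(p_q,\sigma_q)$ from the face poset $Q$ of a triangulated sphere.

Form $P'=P\sqcup Q\sqcup\{\infty\}$, with $q<\infty$ for all $q\in Q$, and $q<p$ whenever $p_q\leq p$. Label $Q\sqcup\{\infty\}$ by $A$ and identity maps. Label the relation $q<p$ by $\sigma_q$ followed by $A_{p_q}\to A_p$.

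The poset $P(H)\sqcup(Q\times H(A))$ deformation retracts to $P(H)$ by the monotone retraction $(q,h)\mapsto(p_q,\sigma_qh)$. Each element $(\infty,h)$ cones off the sphere $Q\times\{h\}$. So, up to homotopy, $P'(H)$ is $P(H)$ with one $(j+1)$-cell attached for each $h\in H(A)$. The attaching map is the image of the chosen class under the transformation $\Sub(A,-)\to H$ defined by $h$.

Now start from a point labeled by the one-letter alphabet, and attach cells in three rounds.
\begin{enumerate}
\item For each alphabet of $F_0$, attach $2$-cells by the constant map. This gives a wedge of $2$-spheres with $\pi_2=F_0(H)$.
\item For each alphabet $A$ of $F_1$, the differential gives an element of $F_0(\Sub(A,-))$. Attach $3$-cells along the corresponding class in $\pi_2$.
\item For each alphabet $A$ of $F_2$, the differential gives a cycle in $F_1(\Sub(A,-))$, that is, a class in $\Ho_3$ of the space built so far. That space is simply connected, so the Hurewicz map $\pi_3\to\Ho_3$ is onto. Attach $4$-cells along a preimage.
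\end{enumerate}
By naturality, the reduced cellular chain complex of $P(H)$ is $F_\bullet(H)$, placed in degrees $2,3,4$.
\end{proof}

Propositions \ref{prop:machine}, \ref{prop:words} and \ref{prop:poset} together give a labeled poset with
\begin{equation}\label{eq:poset}
\Ho_3(P_n)\cong V_n\qquad(n\geq1).
\end{equation}
Rational representations of $S_n$ are self-dual, so we may pass freely between homology and cohomology.

\subsection{Step 5 - Varieties}
Our building blocks are hypersurfaces of Danielewski type, which serve as smooth models of an affine space with several origins (compare \cite{ADF}). The calculation is modeled on the Goresky--MacPherson formula for a coordinate subspace arrangement \cite{GM}.

\begin{proof}[Proof of Theorem \ref{thm:B}(1)]
Let $\ell=|P|$ and $r=\ell+1$. Identify each $A_p$ with a set of integers, and put $h_p(z)=\prod_{a\in A_p}(z-a)$. Define
\[
D_{p,n}=\{(v;y_1,z_1;\ldots;y_n,z_n)\in\C^r\times(\C^r\times\C)^n\mid v\cdot y_j=h_p(z_j)\text{ for all }j\}.
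\]
Since $h_p$ has simple roots, the projection to $v$ is smooth. The part $D^\circ_{p,n}$ where $v\neq0$ is dense. It is a bundle of affine spaces over $\C^r\setminus0$, so it is homotopy equivalent to $S^{2r-1}$. The fiber over $v=0$ is a disjoint union of affine spaces $O_{p,w}$ of codimension $r$, indexed by $w=(z_1,\ldots,z_n)\in A_p^n$.

For $x\in\prod_pD_{p,n}$ put $\sigma(x)=\{(p,w)\mid x_p\in O_{p,w}\}$, and define
\[
U_n=\Big\{x\in\prod_{p\in P}D_{p,n}\ \Big|\ \sigma(x)\text{ is a chain in }P_n\text{, possibly empty}\Big\}.
\]
Subsets of chains are chains, so $U_n$ is Zariski open. It is therefore smooth, and so are the forgetful maps. It contains $\prod_pD^\circ_{p,n}$ as a dense Zariski open subset, so it is connected and simply connected.

Being a chain can be checked one index $j$ at a time, except for the ban on repeated single-use letters, which involves two indices. Equality of the $v$-coordinates is also a condition on pairs. So $U_\bullet$ is the finitely generated family with $X=U_1$ and $R=U_2\subset X^2$.

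Filter $U_n$ by the open sets $U_n^t=\{|\sigma(x)|\leq t\}$. The locus where $\sigma(x)$ is a given $t$-element chain is a closed submanifold of $U_n^t$ of complex codimension $rt$. It is homotopy equivalent to $(S^{2r-1})^{\ell-t}$. By the Thom isomorphism, $\Ho_*(U_n^t,U_n^{t-1})$ lies in the degrees
\[
(2r-1)u+t,\qquad t\leq u\leq\ell.
\]
The terms with $u<\ell$ have degree at most $2r(\ell-1)$, which is less than $(2r-1)\ell$. So in degrees $\geq(2r-1)\ell$ the spectral sequence of the filtration has only the row $u=\ell$. This row has one basis vector for each chain in $P_n$. The group $S_n$ permutes these vectors, because it fixes the $v$-coordinates.

To compute the differential on a chain $\sigma$, restrict to the open set
\[
\prod_{(p,w)\in\sigma}(D^\circ_{p,n}\cup O_{p,w})\times\prod_{\text{other }p}D^\circ_{p,n}\ \subset\ U_n.
\]
Projection to $v$ identifies the boundary map $\Ho_{2r}(D^\circ_{p,n}\cup O_{p,w},D^\circ_{p,n})\to\Ho_{2r-1}(D^\circ_{p,n})$ with that of the pair $(\C^r,\C^r\setminus0)$. So it sends generator to generator. Number $P$ as $0,\ldots,\ell-1$ compatibly with its order. By the K\"unneth formula, the differential removes an element $(p,w)$ from $\sigma$ with sign $(-1)^s$, where $s$ counts the numbers below $p$ that do not occur in $\sigma$. After rescaling $\sigma$ by $\prod_{(p,w)\in\sigma}(-1)^p$, this is the simplicial boundary. Hence, by \eqref{eq:poset},
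\[
\Ho_{(2r-1)\ell+4}(U_n)\cong\Ho_3(P_n)\cong V_n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(2)]
Let $X\subset\C^{P_1}$ consist of the vectors with coordinate sum $1$ whose support is a chain. Let $\pi:\C^{P_1}\to\C^P$ sum the coordinates over each $p$. Define $R\subset X^2$ by the equations
\[
\pi(x)=\pi(x'),\qquad x_{(p,a)}\,x'_{(p,a)}=0\quad\text{for each single-use letter }a\in A_p.
\]
A point of $U_n$ is then a nonempty chain in $P_n$ with nonzero complex weights summing to $1$. So $U_n$ is the union of affine subspaces $L_\sigma$, one for each nonempty chain, with $L_\sigma\cap L_{\sigma'}=L_{\sigma\cap\sigma'}$. The points with positive real weights form the order complex of $P_n$, which meets each $L_\sigma$ in a simplex. By Mayer--Vietoris, its inclusion in $U_n$ is a homology isomorphism. Now use \eqref{eq:poset}.
\end{proof}

\section{Stability for identities}\label{sec:C}
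For identities, the exceptional points $a_t$ in Lemma \ref{lem:cover} are not needed. The resulting cover is then compatible with duplication of coordinates.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Embed $X\subset\Proj(E)$ so that $R$ is cut out by multilinear forms. Let $B$ be the projective variety of subspaces $L\subset E$ such that the forms vanish on $L^d$. Let $Y\to B$ have fibers $X\cap\Proj(L)$. A tuple lies in $U_n$ exactly when its span belongs to $B$. So $Y^n_B\to U_n$ is a proper surjection, natural for all maps of nonempty finite sets.

Its $(p+1)$-fold fiber power is the $n$-th fiber power of $Y\times_X\cdots\times_XY\to B^{p+1}$. By descent and Fact \ref{fact:noeth}, it suffices to show that $\Ho_q(Y^\bullet_B)$ is finitely generated over $\FS^{op}$ for any morphism $Y\to B$ of projective varieties.

Triangulate $B$ so that $Y$ is topologically trivial over each open simplex \cite{Ha}. Filtering by skeleta reduces the claim to the modules $\Ho_{q}(F^\bullet)$, for finitely many fibers $F$. Model $F$ by a finite simplicial set $K$. Then $\Ho_q(F^n)$ is naturally a subquotient of $\Q[K_q^n]$. This $\FS^{op}$-module is generated by the tuples with distinct entries, of which there are finitely many. Fact \ref{fact:noeth} gives both assertions.
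\end{proof}

\section{Applications}\label{sec:app}
\begin{proof}[Proof of Corollary \ref{cor:betti}]
Apply Theorem \ref{thm:B}(1) to the trivial representation of dimension $b(n)$, and use $\Ho^i(U_n/S_n)=\Ho^i(U_n)^{S_n}$. Trial division tests and counts primes up to $n$ in space $O(\log n)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:undec}]
Fix a Turing machine whose halting problem is undecidable. Let $t(e)\leq\infty$ be its running time on the input $e$, written in binary. For $n\geq2e$, the condition $t(e)\leq\log_2n$ can be checked in space $O(\log n)$. We apply Theorem \ref{thm:B}(1) twice, each time with $g=0$ on partitions with more than two rows.

For (1), let $g(n-e,e)=1$ if $n$ is even and $t(e)\leq\log_2n$, and let it be $0$ otherwise. Then $m_e(n)$ is eventually constant exactly when $t(e)=\infty$.

For (2), let $g(n-e,e)=1$ if $t(e)\leq\log_2n$, and let it be $0$ otherwise. Then $m_e(n)$ is eventually constant, and its limit records whether the machine halts on $e$. A computable bound on the onset of stability would therefore decide the halting problem.
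\end{proof}

\end{document}
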